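\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Convolution type operators in random media]
{Homogenization of nonlocal convolution type operators in random media:\\ Sharp operator estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

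\begin{abstract}
Let $\A_\eps$ be the operator in $L_2(\R^d)$ given by
$$
(\A_\eps u)(x)=\eps^{-d-2}\int_{\R^d}a((x-y)/\eps)\,\mu(x/\eps,y/\eps,\omega)\,(u(x)-u(y))\,dy.
$$
The kernel $a\ge0$ is even and integrable. The coefficient $\mu$ is symmetric, bounded away from $0$ and $\infty$, and is a stationary local function of i.i.d.\ random variables. Let $\EE$ be the operator norm of the difference between $(\A_\eps+I)^{-1}$ and the effective resolvent, on functions supported in a cube of side $L\ge1$. If $a$ has a finite third moment, we prove, uniformly in $\eps$, $L$ and $p\ge2$, that
$$
(\E\,\EE^p)^{1/p}\le C\min\bigl\{1,\ \eps\kappa_d+\bigl(\eps^d(p+\ln L)\bigr)^{\min\{1/2,\,2/d\}}\bigr\},
$$
where $\kappa_1=\eps^{-1/2}$, $\kappa_2=|\ln\eps|^{1/2}$, and $\kappa_d=1$ for $d\ge3$. The reverse inequality holds for every such kernel and every random checkerboard. With only two moments, $\EE\to0$ in probability if $\eps^d\ln L\to0$, and for checkerboards this condition is necessary. The same results are obtained for elliptic operators in divergence form.
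\end{abstract}

\maketitle

\section*{Introduction}

This paper belongs to quantitative homogenization theory; see the books \cite{JKO,AKM} for background. We determine the exact order of the homogenization error, in the operator norm, for a convolution type operator in a random medium. The periodic problem was treated by Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ1,PSSZ2}, and \cite{PSSZ2} is our starting point.

\subsection{Operator estimates in homogenization theory. Random media}
Birman and Suslina \cite{BSu} proved that the resolvent of a periodic elliptic operator with period $\eps$ lies within $O(\eps)$ of the effective resolvent in the operator norm on $L_2(\R^d)$. In \cite{PSSZ1} this was shown for periodic convolution type operators whose kernel has three moments. In \cite{PSSZ2}, with four moments and a corrector, the error was reduced to $O(\eps^2)$. Later work covers nonsymmetric kernels \cite{PSSZ3} and L\'evy type operators \cite{PSSZ4}. These proofs use the Gelfand transform, and so they need periodicity.

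For stationary ergodic media, Piatnitski and Zhizhina \cite{PZh} proved almost sure strong resolvent convergence for kernels with two moments; see also \cite{BraP,FHS}. These results are qualitative. For random walks with long jumps, rates are known in the stable-like case \cite{CCKW} and in the critical case \cite{BD,CGW}. There the second moment is infinite and the effective coefficient is a plain average. To our knowledge, no rate was known for convolution type operators in a spatially random medium, even for one smooth right-hand side.

For random differential operators the optimal rates $\eps|\ln\eps|^{1/2}$ ($d=2$) and $\eps$ ($d\ge3$) are known for given data, with strong moment bounds on the random prefactor; see \cite{GO,GNO,AKM,AK,JO}. On the other hand, a random medium contains arbitrarily large atypical regions, so norm-resolvent convergence in all of $\R^d$ cannot be expected; compare \cite[Remark 2.5]{AKM} and the discussion of random potentials in \cite{Bor}. The natural question is therefore how the operator norm of the error depends jointly on $\eps$, on the size of the region carrying the data, and on the level of probability. We answer it up to constant factors. The answer appears to be new for differential operators as well.

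\subsection{Statement of the problem. Main result}
Let $\Omega=[-\frac12,\frac12)^d$, $d\ge1$. Let $\A_\eps$ be the operator from the abstract, under conditions \eqref{a}--\eqref{loc} below. Let $\A^0=-\dv g^0\nabla$ be the effective operator, with $g^0$ given by \eqref{g0}. We study the random variable
$$
\EE(\eps,L)=\bigl\|\bigl((\A_\eps+I)^{-1}-(\A^0+I)^{-1}\bigr)\one_{L\Omega}\bigr\|_{L_2(\R^d)\to L_2(\R^d)},\qquad L\ge1.
$$
Thus the right-hand side is any $L_2$-function supported in $L\Omega$, and it may depend on the medium. Put
$$
\kappa_d=\begin{cases}\eps^{-1/2},&d=1,\\ |\ln\eps|^{1/2},&d=2,\\ 1,&d\ge3,\end{cases}
\qquad
\kappa=\kappa_d+\int_{\R^d} a(z)|z|^2\min\{|z|,\eps^{-1}\}\,dz,
$$
$$
\beta=\min\{1/2,\,2/d\},\qquad \Phi(t)=\min\{1,\ \eps\kappa+(\eps^dt)^\beta\}.
$$
If $a$ has two moments, then $\eps\kappa\to0$. If it has three, then $\kappa\le C\kappa_d$.

The \emph{main result} (Theorems \ref{upper} and \ref{lower}) is the two-sided estimate
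$$
c\,\Phi(p+\ln L)\le\bigl(\E\,\EE(\eps,L)^p\bigr)^{1/p}\le C\,\Phi(p+\ln L),\qquad 0<\eps\le\eps_0,\ \ L\ge1,\ \ p\ge2.
$$
The upper bound needs two moments of $a$, and no smoothness or pointwise bounds. The lower bound holds for every kernel with three moments and every random checkerboard.

For instance, let $a$ have three moments. Then the periodic order $O(\eps)$ holds almost surely on cubes of side $\exp(\eps^{-1})$ if $d=3$, and of side $\exp(\eps^{-d/2})$ if $d\ge4$. For a checkerboard and $C\eps\kappa_d\le\lambda\le c$, the quantity $-\ln\PP\{\EE(\eps,1)>\lambda\}$ has exact order $\eps^{-d}\lambda^{\max\{2,d/2\}}$. The exponent changes at $d=4$ because there are two ways to produce a large error. For $d<4$ the likelier one is a small bias of the medium in a macroscopic region. For $d>4$ it is a strong bias in a small region.

\subsection{Method}
The proof of the upper bound has three parts.

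First, we prove optimal moment bounds for the correctors under the second moment condition alone. Here we adapt the scheme of Josien and Otto \cite{JO}, which builds on \cite{GO,DO}. It combines a concentration inequality, an annealed Meyers estimate and a Caccioppoli inequality.

Second, we bound the operator norm in the mean for $L=1$. We use the classical two-scale expansion with a flux corrector \cite{JKO}. A dyadic decomposition and the symmetry of the resolvents let us pass to the supremum over all data without loss.

Third, we apply Talagrand's convex distance inequality \cite{Tal} to the resolvent itself. It associates with almost any medium a finite family of typical media. Lemma \ref{mix} shows that the resolvent is close in norm to a convex combination of their resolvents. The error involves \emph{only the typical media}, and it is estimated through a Sobolev embedding into $L_4$, which is critical for $d=4$. In this way bounds on one fixed moment give the exact large deviation rate. This is the main new step.

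\subsection{Plan of the paper}
Section \ref{S1} contains the assumptions and deterministic estimates. The correctors are studied in Section \ref{S2}. Sections \ref{S3} and \ref{S4} give upper and lower bounds for the error in approximating $(\A+\eps^2I)^{-1}$. The main theorems are assembled in Section \ref{S5}. The Appendix (Section \ref{S6}) treats differential operators.

\subsection{Notation}
Functions are real-valued, except where the Fourier transform or interpolation is used. The inner product and norm of $L_2(\R^d)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The symbol $\|X\|_p$ always means $(\E|X|^p)^{1/p}$. An indicator $\one_Q$ is identified with the operator of multiplication by it. We sum over the repeated index $i$ from $1$ to $d$; the $\ee_i$ are the coordinate vectors, and $M_k(a)=\int|z|^ka(z)\,dz$.

Positive constants $C$, $c$, $\eps_0$ depend only on $d$, $a$, $\mu_\pm$, $r_0$. In statements about checkerboards they may also depend on the law of $\omega_0$. Throughout, $0<\eps\le\eps_0\le e^{-1}$, so that $1\le\kappa\le C\eps^{-1}$.

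\section{Random convolution type operator: factorization and weighted estimates}\label{S1}

\subsection{Operator $\A$}
Let $\omega=(\omega_k)_{k\in\Z^d}$ be i.i.d.\ random variables with values in a standard Borel space, and let $(T_n\omega)_k=\omega_{k+n}$. We assume that
\begin{gather}
a\in L_1(\R^d),\quad a\ge0,\quad a(-z)=a(z),\quad \|a\|_{L_1}>0,\quad M_2(a)<\infty;\label{a}\\
0<\mu_-\le\mu(x,y,\omega)=\mu(y,x,\omega)\le\mu_+,\qquad \mu(x+n,y+n,\omega)=\mu(x,y,T_n\omega)\label{mu}
\end{gather}
for $n\in\Z^d$. The function $\mu$ is measurable and, for some $r_0\ge1$,
\begin{equation}\label{loc}
\mu(x,y,\omega)\ \text{depends only on those $\omega_k$ for which $k+r_0\Omega$ contains $x$ or $y$.}
\end{equation}
This class includes Poisson inclusions of bounded size and i.i.d.\ weights attached to pairs of cells. It also includes the \emph{random checkerboard}. In that model $\omega_0$ is a nonconstant random variable with values in $[\alpha_-,\alpha_+]\subset(0,\infty)$, $r_0=1$, and $\mu(x,y,\omega)=\omega_k\omega_l$ for $x\in k+\Omega$, $y\in l+\Omega$.

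Let $\mathfrak H=L_2(\R^d\times\R^d;\frac12a(z)\,dx\,dz)$, with inner product $\langle\cdot,\cdot\rangle$ and norm also denoted by $\|\cdot\|$. On $\mathfrak H$, the symbol $\mu$ means $\mu(x,x+z,\omega)$. Put
$$
Du(x,z)=u(x+z)-u(x),\qquad \DD u=(Du,\eps u),\qquad \overline h(x,z)=\int_0^1h(x+tz)\,dt,
$$
and $|G|_a(x)=(\int a(z)|G(x,z)|^2dz)^{1/2}$. The operator $\A:=\A_1$ factorizes as $\A=D^*\mu D$, where $D^*G(x)=\frac12\int a(z)(G(x-z,z)-G(x,z))\,dz$.

A random field $\phi$ is \emph{stationary} if $\phi(x+n,\omega)=\phi(x,T_n\omega)$ for $n\in\Z^d$. The \emph{effective matrix} is the symmetric matrix defined by
\begin{equation}\label{g0}
g^0\xi\cdot\xi=\inf_\phi\ \frac12\,\E\int_\Omega\int_{\R^d}a(z)\,\mu\,(\xi\cdot z+D\phi)^2\,dz\,dx,
\end{equation}
where $\phi$ is stationary and $\E\int_\Omega\phi^2<\infty$. Since $\E\int_\Omega D\phi(x,z)\,dx=0$, Jensen's inequality shows that $g^0\xi\cdot\xi\ge c|\xi|^2$. Denote
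$$
H=\A+\eps^2I,\quad H^0=\A^0+\eps^2I,\quad R=H^{-1},\quad R^0=(H^0)^{-1},\quad B=R-R^0.
$$
The unitary dilation $u\mapsto\eps^{d/2}u(\eps\,\cdot)$ gives
\begin{equation}\label{scale}
\EE(\eps,L)=\eps^2\|B\,\one_{\eps^{-1}L\Omega}\|\le1.
\end{equation}

Let $\chi_k(x,z)$ be the indicator of the set where $k+r_0\Omega$ contains $x$ or $x+z$. For $\Sigma\subset\Z^d$ put $\chi_\Sigma=\max_{k\in\Sigma}\chi_k$. Then $\sum_k\chi_k\le C$. The symmetry $(x,z)\mapsto(x+z,-z)$ gives
\begin{equation}\label{odd}
\|\chi_kDv\|^2\le\int_{k+r_0\Omega}|Dv|_a^2\,dx\le2\|\chi_kDv\|^2.
\end{equation}

\subsection{Estimates for increments}
Fix $r_*$ such that $a_*=\min\{a,1\}\one_{|z|\le r_*}$ is not zero almost everywhere, and let $\eps_0\le1/r_*$. The truncated kernel is $a^\eps=a\one_{|z|\le1/\eps}$. This subsection and Subsections \ref{S21}, \ref{S22} apply to both $a$ and $a^\eps$ with the same constants, because both kernels lie between $a_*$ and $a$.

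\begin{lemma}\label{incr}
For each $h\in\R^d$ there is a positive measure $\nu_h$ of mass at most $C(1+|h|)$, supported in $\{|y|\le|h|+C\}$, such that
$$
|v(\cdot+h)-v|\le\nu_h*|Dv|_a,\qquad v\in L_{2,\mathrm{loc}}(\R^d).
$$
\end{lemma}

\begin{proof}
The function $b=a_**a_*$ is continuous and $b(0)>0$. Hence $b\ge c$ on some ball $\{|y|\le2\delta\}$. Splitting an increment into two steps, we get
$$
V(x):=\int b(y)|v(x+y)-v(x)|\,dy\le C\bigl(|Dv|_a+a_**|Dv|_a\bigr)(x).
$$
For $|h|\le\delta$, compare $v(x)$ and $v(x+h)$ with the mean of $v$ over $\{|y-x|\le\delta\}$. This gives $|v(x+h)-v(x)|\le C(V(x)+V(x+h))$. For general $h$, divide the segment $[x,x+h]$ into pieces of length at most $\delta$.
\end{proof}

Taking $v=e^{\mathrm i\xi\cdot x}$ and a suitable $|h|\le1$, we obtain the lower bound in
\begin{equation}\label{symbol}
c\min\{1,|\xi|^2\}\le\int a(z)(1-\cos\xi\cdot z)\,dz\le C\min\{1,|\xi|^2\}.
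\end{equation}
The upper bound follows from \eqref{a}. The middle expression is the symbol of $D^*D$.

Fix an even $\rho\in C_0^\infty(\R^d)$ with $\rho\ge0$ and $\int\rho=1$. For $s\ge1$ let $S_s$ be the convolution with $\varrho_s=s^{-d}\rho(\cdot/s)*\one_\Omega$, and let $\widetilde S_s=I-S_s$. The operator $S_s$ is selfadjoint, and it maps a $\Z^d$-periodic function to its mean value. By Lemma \ref{incr},
\begin{equation}\label{smooth}
|\widetilde S_sv|+s|\nabla S_sv|\le\nu^{(s)}*|Dv|_a,
\end{equation}
where the positive measure $\nu^{(s)}$ has mass at most $Cs$ and is supported in $\{|y|\le Cs\}$.

\subsection{Weighted estimates}\label{S13}
Replacing $a$ by $a^\eps$ changes $\A$ by at most $2\mu_+\int_{|z|>1/\eps}a$ in norm. By the resolvent identity, it changes $\EE(\eps,L)$ by at most
\begin{equation}\label{trunc}
C\eps^{-2}\int_{|z|>1/\eps}a(z)\,dz\le C\eps\kappa.
\end{equation}
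\emph{In this subsection, in Lemma \ref{flux} and in Section \ref{S3} we use the kernel $a^\eps$ without changing the notation. The quantities $g^0$ and $\kappa$ always refer to the original kernel.}

For $y\in\R^d$ put $w_y(x)=\exp\bigl(\gamma(1+|\eps x-y|^2)^{1/2}\bigr)$. On $\mathfrak H$ this weight acts through the variable $x$. It changes by a bounded factor over distances of order $\eps^{-1}$, and $w_yw_{y'}\ge e^{\gamma|y-y'|}$. For $w=w_y$, \eqref{smooth} implies
\begin{equation}\label{wsmooth}
\|w^{\pm1}\widetilde S_sv\|+s\|w^{\pm1}\nabla S_sv\|\le Cs\|w^{\pm1}Dv\|,\qquad 1\le s\le\eps^{-1}.
\end{equation}

\begin{lemma}\label{CT}
There is $\gamma\in(0,1]$, independent of $\eps$ and $\omega$, such that the following holds for every $w=w_y$.

$1^\circ$. If $u\in L_2$ and $|(Hu,v)|\le K\|w^{-1}\DD v\|$ for all compactly supported $v\in L_2$, then $\|w\DD u\|\le CK$.

$2^\circ$. We have $\|w^2\nabla^2R^0f\|+\eps\|w^2\nabla R^0f\|+\eps^2\|w^2R^0f\|\le C\|w^2f\|$.
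\end{lemma}

\begin{proof}
We use the Combes--Thomas argument. For $|z|\le1/\eps$ we have $|w(x+z)/w(x)-1|\le C\gamma\eps|z|$. Hence
$$
\|w^{\pm1}D(w^{\mp1}v)-Dv\|\le C\gamma\eps\|v\|.
$$
So for small $\gamma$ the norms $\|w^{\pm1}\DD(w^{\mp1}v)\|$ are equivalent to $\|\DD v\|$, and the form
$$
\mathfrak h(u_1,v)=\langle\mu D(w^{-1}u_1),D(wv)\rangle+\eps^2(u_1,v)
$$
is bounded and coercive in this norm. By the Lax--Milgram lemma there is $u_1$ with $\|\DD u_1\|\le CK$ and $\mathfrak h(u_1,v)=(Hu,wv)$ for compactly supported $v$. Then $H(w^{-1}u_1)=Hu$, so $u=w^{-1}u_1$. This proves $1^\circ$.

The operator $w^2H^0w^{-2}-H^0$ has first order coefficients $O(\gamma\eps)$ and zero order coefficient $O(\gamma\eps^2)$. Its product with $R^0$ therefore has norm at most $C\gamma$, and a Neumann series gives $2^\circ$.
\end{proof}

Statement $1^\circ$ and \eqref{wsmooth} give, for $1\le s\le\eps^{-1}$,
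\begin{equation}\label{wres}
\|w\DD Rf\|\le C\eps^{-1}\|wf\|,\quad \|w\DD R\widetilde S_sf\|\le Cs\|wf\|,\quad \|w\DD RD^*G\|\le C\|wG\|.
\end{equation}
Let $\omega$ and $\omega'$ agree outside $\Sigma\subset\Z^d$, and mark the objects related to $\omega'$ by a prime. Then $|\mu-\mu'|\le\mu_+\chi_\Sigma$ and
\begin{equation}\label{resid}
R'-R=R'D^*(\mu-\mu')DR.
\end{equation}
By \eqref{wres},
\begin{equation}\label{pert}
\|w\DD(R'-R)f\|+\|\chi_\Sigma wDR'f\|\le C\|\chi_\Sigma wDRf\|.
\end{equation}
With $w=1$, relations \eqref{resid} and \eqref{pert} also hold for the original kernel.

\section{Correctors and the effective matrix}\label{S2}

\subsection{Fluctuations of linear functionals}\label{S21}
The \emph{corrector} $\varphi_i$ is the bounded solution of
\begin{equation}\label{cell}
D^*(\mu\Psi_i)+\eps^2\varphi_i=0,\qquad \Psi_i:=z_i+D\varphi_i=D(x_i+\varphi_i).
\end{equation}
To see that it is well defined, let $M=\mu_+\|a\|_{L_1}$. The operator $MI-\A$ has norm at most $M$ both in $L_2$ and in $L_\infty$. So $H$ is inverted in both spaces by the same Neumann series. Thus $\varphi_i$ exists, is unique and stationary, and $|\varphi_i|\le C\eps^{-2}$. Averaging \eqref{cell} gives $\E\int_\Omega\varphi_i=0$, whence $\E S_s\varphi_i=0$.

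Define the \emph{flux} by
$$
J_i(x)=\frac12\int a(z)\,z\int_0^1(\mu\Psi_i)(x-tz,z)\,dt\,dz.
$$
Then $(J_i,h)=\langle\mu\Psi_i,z\cdot\overline h\rangle$. Since $Dv=z\cdot\overline{\nabla v}$ for smooth $v$, we have $\dv J_i=\eps^2\varphi_i$.

Until the end of Subsection \ref{S22} we fix $i$ and omit it. Put $Y_k=\|\chi_k\Psi\|$. Let $\omega'$ differ from $\omega$ only at the site $k$. Subtracting the two equations \eqref{cell}, we find
\begin{equation}\label{sens}
\varphi'-\varphi=RD^*\bigl((\mu-\mu')\Psi'\bigr)=R'D^*\bigl((\mu-\mu')\Psi\bigr),\qquad Y_k'\le CY_k.
\end{equation}
The inequality follows from the second representation.

We use the following consequence of \cite[Theorem 2]{BBLM}. Let $F(\omega)$ be bounded and measurable. Suppose that $F(\omega)-F(\omega')\le c_k(\omega)$ whenever $\omega'$ differs from $\omega$ only at $k$. Then
\begin{equation}\label{ES}
\|(F-\E F)_+\|_m\le2\sqrt m\,\Bigl\|\Bigl(\sum_kc_k^2\Bigr)^{1/2}\Bigr\|_m,\qquad m\ge2.
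\end{equation}
The cited theorem concerns finitely many variables. To get \eqref{ES}, apply it conditionally on the $\omega_k$ with $|k|>N$, and let $N\to\infty$. The conditional means tend to $\E F$ by reverse martingale convergence and the zero--one law.

For a random function on $\R^d$, or a random element of $\mathfrak H$, define $\|\cdot\|_{(q)}$ by first taking the $L_q(\PP)$-norm at each point and then the norm of $L_2(\R^d)$ or $\mathfrak H$. Let $\Lambda$ be the Fourier multiplier with symbol $(\eps^2+|\xi|^2)^{1/2}(1+|\xi|^2)^{-1/2}$.

\begin{lemma}\label{Meyers}
There is $q_0>2$, independent of $\eps$, such that for $2\le q\le q_0$ and all random $h$, $G$,
$$
\|DRh\|_{(q)}\le C\|\Lambda^{-1}h\|_{(q)},\qquad \|DRD^*G\|_{(q)}\le C\|G\|_{(q)}.
$$
\end{lemma}

\begin{proof}
A symbol satisfying $|\partial^\alpha b(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ defines a bounded operator in $L_2(\R^d;L_q(\PP))$ for $1<q<\infty$. This is the vector-valued Mikhlin theorem \cite[Sec.~5.5]{HNVW}.

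Write $\Lambda^{-1}=U_1+U_2$, where $U_1=(I-\Delta)^{-1}\Lambda^{-1}$. The symbols of $\nabla U_1$, $\eps U_1$ and $U_2$ satisfy the Mikhlin condition uniformly in $\eps$. By Minkowski's inequality and \eqref{a},
$$
\|Du\|_{(q)}\le C\min\{\|u\|_{(q)},\|\nabla u\|_{(q)}\}.
$$
Hence $\DD\Lambda^{-1}$ is uniformly bounded in $\|\cdot\|_{(q)}$ for $4/3\le q\le4$. By duality, so is its adjoint. Therefore so is $\mathcal T=\Lambda^{-1}H\Lambda^{-1}$.

By \eqref{symbol}, $cI\le\mathcal T\le CI$ in $L_2$. So for a small $\vartheta>0$ the operator $I-\vartheta\mathcal T$ has norm at most $1-c$ for $q=2$, and at most $C$ for $q=4$. By complex interpolation its norm is at most $1-c/2$ for $2\le q\le q_0$. For these $q$ the operator $\mathcal T^{-1}$ is uniformly bounded. It remains to write $R=\Lambda^{-1}\mathcal T^{-1}\Lambda^{-1}$.
\end{proof}

We fix once and for all $m\ge\max\{16,2d\}$ such that $q:=2m/(m-2)\le q_0$. Put $Y=\|Y_0\|_m$; this number is finite.

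\begin{lemma}\label{CLT}
For nonrandom, bounded, exponentially decaying $h$ (scalar or vector-valued, respectively),
$$
\|(\varphi-\E\varphi,h)\|_m\le CY\|\Lambda^{-1}h\|,\qquad \|(J-\E J,h)\|_m\le CY\|h\|.
$$
\end{lemma}

\begin{proof}
By \eqref{sens}, a change of $\omega_k$ changes either functional by $\langle(\mu-\mu')\Psi',G\rangle$. Here $G=DRh$ in the first case, and $G=(DRD^*\mu-I)(z\cdot\overline h)$ in the second. So \eqref{ES} applies to the functional and to its negative, with $c_k=CY_k\|\chi_kG\|$.

Let $\eta$ be a random variable with $\|\eta\|_q\le1$. Since $2/q+2/m=1$, the inequalities of H\"older and Minkowski give
$$
\E\,\eta^2\sum_kY_k^2\|\chi_kG\|^2\le Y^2\sum_k\|\chi_k\eta G\|_{(q)}^2\le CY^2\|\eta G\|_{(q)}^2.
$$
The factor $\eta$ commutes with $D$, $D^*$ and $R$. By Lemma \ref{Meyers}, $\|\eta G\|_{(q)}$ is at most $C\|\Lambda^{-1}h\|$ in the first case, and at most $C\|z\cdot\overline h\|\le C\|h\|$ in the second. The supremum of the left-hand side over $\eta$ is the $L_{m/2}(\PP)$-norm of the sum. The claim now follows from \eqref{ES}.
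\end{proof}

\subsection{Moments of the corrector}\label{S22}
For a random field $F$ and $\ell\ge1$ put
$$
[F]_\ell=\sup_{y\in\R^d}\Bigl\|\Bigl(\ell^{-d}\int_{y+\ell\Omega}|F|^2\Bigr)^{1/2}\Bigr\|_m.
$$
This norm is invariant under all translations. Hence convolution with a measure increases it at most by the factor equal to the total variation. Also $[F]_{\ell'}\le C[F]_\ell$ for $\ell'\ge\ell$, and $[F]_\ell\le\sup_x\|F(x)\|_m$.

\begin{proposition}\label{corr}
We have
$$
Y\le C,\qquad [\Psi(\cdot,z)]_1\le C(1+|z|)\ \ (z\in\R^d),\qquad [J]_1\le C,\qquad [\varphi]_1\le C\kappa_d.
$$
\end{proposition}

\begin{proof}
Let $r\ge1$, $K\ge4r_0$, $\ell=Kr$, and $N=1+[\,|\Psi|_a]_\ell<\infty$. At least $c\ell^d$ cubes $k+r_0\Omega$ lie in $\ell\Omega$. The $Y_k$ are identically distributed, and $\sum Y_k^m\le(\sum Y_k^2)^{m/2}$. Summing over these cubes and using \eqref{odd}, we obtain
\begin{equation}\label{YN}
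Y\le C\ell^{d/2-d/m}N.
\end{equation}
By \eqref{smooth}, $[\widetilde S_r\varphi]_\ell\le CrN$. Since $\|\Lambda^{-1}\nabla\varrho_r\|\le Cr^{-d/2}$, Lemma \ref{CLT} gives $\|\nabla S_r\varphi(x)\|_m\le Cr^{-d/2}Y$. Therefore
\begin{equation}\label{phiincr}
[\varphi(\cdot+h)-\varphi]_\ell\le C\bigl(rN+|h|r^{-d/2}Y\bigr),\qquad h\in\R^d.
\end{equation}

Let $0\le\eta\le1$ be a cutoff equal to $1$ on $y+\ell\Omega$, supported in $y+2\ell\Omega$, with $|\nabla\eta|\le C/\ell$. Put $\psi=\varphi-\int\eta^2\varphi/\int\eta^2$. Test \eqref{cell} with $\eta^2\psi$. As $(\varphi,\eta^2\psi)=\|\eta\psi\|^2\ge0$, we get $\langle\mu\Psi,D(\eta^2\psi)\rangle\le0$.

Let $\tilde\eta^2$ and $\tilde\psi$ be the arithmetic means of the values of $\eta^2$ and $\psi$ at $x$ and $x+z$. Then
$$
D(\eta^2\psi)=\tilde\eta^2(\Psi-z_i)+\tilde\psi D(\eta^2),\qquad |D(\eta^2)|\le2\tilde\eta|D\eta|.
$$
Hence $\|\tilde\eta\Psi\|\le C\|\tilde\eta z_i\|+C\|\tilde\psi D\eta\|$, and so
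$$
\int_{y+\ell\Omega}|\Psi|_a^2\le C\ell^d+C\int a(z)\min\Bigl\{1,\frac{|z|^2}{\ell^2}\Bigr\}\int_{y+2\ell\Omega}\bigl(\psi(x)^2+\psi(x+z)^2\bigr)dx\,dz.
$$
For $x\in y+2\ell\Omega$ and every $z$, including $z=0$, we have
$$
|\psi(x+z)|\le C\ell^{-d}\int_{4\ell\Omega}|\varphi(x+z)-\varphi(x+h)|\,dh.
$$
Take $L_{m/2}(\PP)$-norms and use \eqref{phiincr}. Since $\min\{1,|z|/\ell\}(\ell+|z|)\le2|z|$, only the second moment of $a$ enters. With \eqref{YN} we obtain
$$
N\le C+CK^{-1}N+Cr^{-d/2}Y\le C+C\bigl(K^{-1}+K^{d/2}\ell^{-d/m}\bigr)N,
$$
where $C$ does not depend on $K$ and $r$. Fix first $K$ and then $r$ large. This gives $N\le C$ and $Y\le C$.

The bound for $\Psi(\cdot,z)$ now follows from \eqref{phiincr}, and it implies the bound for $J$. Finally, $[\widetilde S_1\varphi]_1\le C$ by \eqref{smooth}, while $\|S_1\varphi(x)\|_m\le C\|\Lambda^{-1}\varrho_1\|\le C\kappa_d$ by Lemma \ref{CLT}.
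\end{proof}

\subsection{The effective matrix and the flux corrector}
Let $b$ be one of the kernels $a$, $a^\eps$. Define the matrix $g(b,\eps)$ as in \eqref{g0}, with the kernel $b$ and with the extra term $\eps^2\E\int_\Omega\phi^2$ in the functional. Equation \eqref{cell} is the Euler--Lagrange equation of this convex problem. So the minimizer is $\xi_i\varphi_i$, and $g(b,\eps)\ee_i=\E\int_\Omega J_i$.

\begin{lemma}\label{geff}
We have $|g(a^\eps,\eps)-g^0|\le C\eps\kappa$.
\end{lemma}

\begin{proof}
Interchanging two infima shows that $g(a,\eps)\to g^0$ as $\eps\to0$. Use the minimizer for $\eps/2$ as a competitor for $\eps$. Proposition \ref{corr} gives $0\le g(a,\eps)-g(a,\eps/2)\le C\eps^2\kappa_d^2$. Summing over dyadic values of $\eps$, we get $|g(a,\eps)-g^0|\le C\eps^2\kappa_d^2\le C\eps\kappa_d$.

Next, use the minimizer for $a^\eps$ as a competitor for $a$. The same proposition gives
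$$
0\le g(a,\eps)-g(a^\eps,\eps)\le C\int_{|z|>1/\eps}a(z)|z|^2dz\le C\eps\kappa.\qedhere
$$
\end{proof}

\begin{lemma}\label{flux}
For the kernel $a^\eps$ there are skew-symmetric matrix fields $\sigma_i$ and vector fields $\tau_i$ such that
$$
J_i-g^0\ee_i=\dv\sigma_i+\tau_i,\qquad [\sigma_i]_1+\eps^{-1}[\tau_i]_1\le C\kappa.
$$
Here $(\dv\sigma)_j=\sum_l\partial_l\sigma_{jl}$.
\end{lemma}

\begin{proof}
We omit the index $i$ and write $g=g(a^\eps,\eps)$. Let $\Gamma$ be the decaying fundamental solution of $\eps^2-\Delta$, and let $\zeta=\Gamma*(J-g\ee)$. Then $\dv\zeta=\eps^2\Gamma*\varphi$. So the identity holds with
$$
\sigma_{jl}=\partial_j\zeta_l-\partial_l\zeta_j,\qquad \tau=\eps^2\zeta-\eps^2\nabla\Gamma*\varphi+(g-g^0)\ee.
$$
Let $\mathcal K$ be $\partial_j\Gamma$ or $\eps\Gamma$. Then
$$
\|\mathcal K\|_{L_1}\le C\eps^{-1},\qquad \|S_1\mathcal K\|\le C\kappa_d,\qquad \|\widetilde S_1\mathcal K\|_{L_1}\le C.
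$$
The first bound follows by scaling, and the second by Plancherel's theorem. The third holds because $\varrho_1$ is even, $|\mathcal K(x)|\le C|x|^{1-d}$, and $|\nabla^2\mathcal K(x)|\le C|x|^{-d-1}$ for $x\ne0$.

Since $S_1\E J=g\ee$, we have
$$
\mathcal K*(J-g\ee)=(S_1\mathcal K)*(J-\E J)+(\widetilde S_1\mathcal K)*J.
$$
Lemma \ref{CLT} and Proposition \ref{corr} give $[\nabla\zeta]_1+\eps[\zeta]_1\le C\kappa_d$ and $[\eps^2\nabla\Gamma*\varphi]_1\le C\eps\kappa_d$. Lemma \ref{geff} completes the proof.
\end{proof}

\section{Approximation for the resolvent $(\A+\eps^2I)^{-1}$}\label{S3}

In this section the kernel is truncated, so $M_3(a^\eps)\le\kappa$ and $M_4(a^\eps)\le\kappa/\eps$. For $j,n\in\Z^d$ put
$$
Q_j=\eps^{-1}(j+\Omega),\qquad B_{nj}=\one_{Q_n}B\one_{Q_j}.
$$
Unless stated otherwise, $j$ is fixed, $w=w_j$, and $f\in L_2$ is supported in $Q_j$. Then $\|w^2f\|\le C\|f\|$. No constant depends on $j$ or $n$.

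\subsection{Approximation with corrector in the energy norm}
Let $\varphi$, $\Psi$, $\sigma$, $\tau$ now denote the collections over all $i$. Define $\Theta\ge1$ by
\begin{multline*}
\Theta(x)^2=1+|\varphi(x)|^2+|\sigma(x)|^2+\eps^{-2}|\tau(x)|^2\\
+\int a^\eps(z)\int_0^1\Bigl(|z|^2|\varphi(x-tz)|^2+\kappa(1+|z|)|\Psi(x-tz,z)|^2\Bigr)dt\,dz.
\end{multline*}
By Proposition \ref{corr} and Lemma \ref{flux}, $[\Theta]_1\le C\kappa$.

\begin{proposition}\label{twoscale}
Let $1\le s\le\eps^{-1}$. Put $u=R^0S_sf$, $\theta=\nabla u$, $U=u+\varphi_i\theta_i$, and $P=|\nabla^2u|+\eps|\nabla u|$. Then, for every $\omega$,
\begin{gather}
\|w\DD(RS_sf-U)\|+\|w(DRS_sf-\Psi_i\overline{\theta_i})\|\le C\|w\Theta P\|,\label{ts1}\\
\|w(DRS_sf-\Psi_i\theta_i(x))\|\le C\|w\Theta P\|+C(\kappa/\eps)^{1/2}\|f\|.\label{ts2}
\end{gather}
\end{proposition}

\begin{proof}
On the segment $[x,x+z]$ we have $|\theta-\overline\theta(x,z)|\le|z|\overline P(x,z)$. For any function $h$ we have $D(h\theta_i)=\overline{\theta_i}Dh+\mathcal R_i[h]$, where
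$$
\mathcal R_i[h]=h(x+z)\bigl(\theta_i(x+z)-\overline{\theta_i}\bigr)-h(x)\bigl(\theta_i(x)-\overline{\theta_i}\bigr).
$$
Thus $|\mathcal R_i[h]|\le|z|\overline P\,(|h(x)|+|h(x+z)|)$, and $DU=\Psi_i\overline{\theta_i}+\mathcal R_i[\varphi_i]$. Jensen's inequality, the substitution $x\mapsto x-tz$ and the evenness of $a$ give
\begin{equation}\label{Th}
\bigl\||z|(|\varphi(x)|+|\varphi(x+z)|)w\overline P\bigr\|+\kappa^{1/2}\bigl\|(1+|z|)^{1/2}\Psi w\overline P\bigr\|\le C\|w\Theta P\|.
\end{equation}
In particular, $\|w\mathcal R_i[\varphi_i]\|\le C\|w\Theta P\|$.

Let $v\in L_2$ have compact support, and put $v_1=S_1v$, $v_2=\widetilde S_1v$. Testing \eqref{cell} with $\theta_iv_2$ gives
$$
\langle\mu\Psi_i\overline{\theta_i},Dv_2\rangle=-\eps^2(\varphi_i\theta_i,v_2)-\langle\mu\Psi_i,\mathcal R_i[v_2]\rangle.
$$
For $v_1$ we use $Dv_1=z\cdot\overline{\nabla v_1}$. The definition of $J_i$, Lemma \ref{flux} and the skew symmetry of $\sigma_i$ give
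$$
\langle\mu\Psi_i,z\cdot\overline{\theta_i\nabla v_1}\rangle-(\A^0u,v_1)=\bigl((J_i-g^0\ee_i)\theta_i,\nabla v_1\bigr)=(\tau_i\theta_i-\sigma_i\nabla\theta_i,\nabla v_1).
$$
Consequently,
\begin{align*}
(HU-S_sf,v)={}&\langle\mu\mathcal R_i[\varphi_i],Dv\rangle-\langle\mu\Psi_i,\mathcal R_i[v_2]\rangle
+\bigl\langle\mu\Psi_i,z\cdot(\overline{\theta_i}\,\overline{\nabla v_1}-\overline{\theta_i\nabla v_1})\bigr\rangle\\
&-(\A^0u,v_2)+\eps^2(\varphi_i\theta_i,v_1)+(\tau_i\theta_i-\sigma_i\nabla\theta_i,\nabla v_1).
\end{align*}
By \eqref{wsmooth}, $\|w^{-1}v_2\|+\|w^{-1}\nabla v_1\|+\eps\|w^{-1}v_1\|\le C\|w^{-1}\DD v\|$. The second and third terms are at most, respectively,
$$
CM_2(a)^{1/2}\|\Psi w\overline P\|\,\|w^{-1}v_2\|,\qquad CM_3(a^\eps)^{1/2}\bigl\||z|^{1/2}\Psi w\overline P\bigr\|\,\|w^{-1}\nabla v_1\|.
$$
By \eqref{Th} and the definition of $\Theta$, each of the six terms is therefore at most $C\|w\Theta P\|\,\|w^{-1}\DD v\|$. Lemma \ref{CT} and the formula for $DU$ yield \eqref{ts1}.

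For \eqref{ts2}, note that
$$
|\Psi_i(\overline{\theta_i}-\theta_i(x))|\le\bigl(|z|+|\varphi(x)|+|\varphi(x+z)|\bigr)|z|\overline P.
$$
Now use \eqref{Th}, the bound $M_4(a^\eps)\le\kappa/\eps$, and $\|wP\|\le C\|f\|$.
\end{proof}

To control $\|w\Theta P\|$ uniformly in $f$, put
$$
X_s=\sup_{y\in s\Z^d}w(y)^{-1}\Bigl(s^{-d}\int_{y+s\Omega}\Theta^2\Bigr)^{1/2},\qquad 1\le s\le\eps^{-1}.
$$
Bounding the supremum of $m$-th powers by their sum, we get
\begin{equation}\label{Xs}
\|X_s\|_m\le C\kappa(\eps s)^{-d/m}.
\end{equation}
If $|F(x)|\le Cs^{-d}\int_{|y-x|\le Cs}|h(y)|\,dy$, then the Cauchy--Schwarz inequality and Fubini's theorem give
\begin{equation}\label{mult}
\|w\Theta F\|^2\le C\int w(y)^2h(y)^2\Bigl(s^{-d}\int_{|x-y|\le Cs}\Theta^2dx\Bigr)dy\le CX_s^2\|w^2h\|^2.
\end{equation}
Apply this with $F=P$ and $h=|\nabla^2R^0f|+\eps|\nabla R^0f|$. By Lemma \ref{CT}($2^\circ$),
\begin{equation}\label{ThP}
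\|w\Theta P\|\le CX_s\|f\|,\qquad\text{and}\qquad \E\|w\Theta P\|^2\le C\kappa^2\|f\|^2\ \text{ for nonrandom }f.
\end{equation}

\subsection{Operator estimates in the mean}

\begin{proposition}\label{mean}
We have $\E\|B_{nj}\|\le Ce^{-\gamma|n-j|}\eps^{-1}\kappa$.
\end{proposition}

\begin{proof}
Let $s_*$ be the largest power of $2$ not exceeding $\eps^{-1}$. Telescoping gives
$$
B=BS_{s_*}+S_{s_*}B\widetilde S_{s_*}+\widetilde S_1B\widetilde S_1+\sum_{s=1,2,4,\dots,s_*/2}\Bigl(\widetilde S_{2s}B(S_s-S_{2s})+(S_s-S_{2s})B\widetilde S_s\Bigr).
$$
By \eqref{ts1} and \eqref{ThP},
\begin{equation}\label{BS}
BS_sf=\varphi\cdot\nabla R^0S_sf+e_s,\qquad \|w\DD e_s\|\le CX_s\|f\|.
\end{equation}
The function $\rho-2^{-d}\rho(\cdot/2)$ has zero integral, so it is the divergence of a $C_0^\infty$ vector field. Hence
$$
|(S_s-S_{2s})\nabla R^0f|(x)\le Cs\cdot s^{-d}\int_{|y-x|\le Cs}|\nabla^2R^0f|\,dy.
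$$
We estimate the corrector term in \eqref{BS} by \eqref{mult}, and the remainders by \eqref{wsmooth}. For $r=s$ and $r=2s$ this gives
$$
\|w\widetilde S_rB(S_s-S_{2s})f\|\le Cs(X_s+X_{2s})\|f\|.
$$
From \eqref{BS}, \eqref{mult} and Lemma \ref{CT}($2^\circ$) we also get
$$
\|wBS_{s_*}f\|+\|w\widetilde S_{s_*}BS_{s_*}f\|\le C\eps^{-1}X_{s_*}\|f\|.
$$
Finally, $\|w\widetilde S_1R\widetilde S_1f\|\le C\|f\|$ by \eqref{wsmooth} and \eqref{wres}, and $\|w\widetilde S_1R^0\widetilde S_1f\|\le C\|w\nabla^2R^0f\|\le C\|f\|$.

Each term of the decomposition, or its adjoint, has now been estimated. For the adjoint terms we interchange $j$ and $n$. Since $w_j\ge ce^{\gamma|n-j|}$ on $Q_n$, \eqref{Xs} gives
$$
\E\|B_{nj}\|\le Ce^{-\gamma|n-j|}\sum_{s=1,2,4,\dots,s_*}s\kappa(\eps s)^{-d/m}\le Ce^{-\gamma|n-j|}\eps^{-1}\kappa.\qedhere
$$
\end{proof}

The next quantity measures how much energy a solution can place on a thin set of cells. For $t\ge1$ put
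$$
Z_j(t)=\sup\Bigl\{\sum_k\pi_k\|\chi_kw_jDRf\|^2:\ \operatorname{supp}f\subset Q_j,\ \|f\|\le1,\ 0\le\pi_k\le1,\ \sum_k\pi_k^2\le t\Bigr\}.
$$

\begin{lemma}\label{LLN}
Let $\eps^{-1/2}\le s\le\eps^{-1}$, $Y_k=\|\chi_k\Psi\|$, and
$$
W=\sup_{y\in s\Z^d}w(y)^{-1}\Bigl(s^{-d}\sum_{k\in y+s\Omega}Y_k^4\Bigr)^{1/4}.
$$
Then $\|W\|_m\le C$.
\end{lemma}

\begin{proof}
It suffices to treat one component $\Psi=\Psi_i$. Fix $y$ and let $F=(\sum_{k\in y+s\Omega}Y_k^4)^{1/4}$. By Proposition \ref{corr}, $\E F\le Cs^{d/4}$. Put
$$
G=F^{-3}\sum_{k\in y+s\Omega}Y_k^2\chi_k\Psi,
$$
with $G=0$ if $F=0$. Then $F=\langle\Psi,G\rangle$. By H\"older's inequality, $F'\ge\langle\Psi',G\rangle$ for any other medium $\omega'$. Moreover, $\|G\|^2\le CF^{-6}\sum Y_k^6\le C$, and $|x-y|\le C/\eps$ on the support of $G$. So $\|w_{\eps y}DRD^*G\|\le C$ by \eqref{wres}.

If $\omega'$ differs from $\omega$ only at $l$, then \eqref{sens} gives
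$$
F-F'\le\langle\Psi-\Psi',G\rangle\le CY_l\|\chi_lDRD^*G\|.
$$
By \eqref{ES},
$$
\|(F-\E F)_+\|_m\le C\bigl\|\sup_lY_l/w_{\eps y}(l)\bigr\|_m\le C\eps^{-d/m}.
$$
Since $\sum_yw(y)^{-m}\le C\eps^{-d}$, it follows that $\|W\|_m\le C+Cs^{-d/4}\eps^{-2d/m}$. This is bounded, because $s\ge\eps^{-1/2}$ and $m\ge16$.
\end{proof}

\begin{proposition}\label{Zmean}
For $t\ge1$ we have $\E Z_j(t)\le C\eps^{-2}\Phi(t)$.
\end{proposition}

\begin{proof}
If $\Phi(t)=1$, this follows from \eqref{wres}. Otherwise define $s$ by
$$
s^2=\eps^{-2}\Phi(t)=\kappa/\eps+\eps^{-2}(\eps^dt)^\beta.
$$
Then $\eps^{-1/2}\le s\le\eps^{-1}$, and \eqref{Xs} gives $\|X_s\|_m\le C\kappa/(\eps s)\le Cs$.

Let $f$ and $\pi$ be admissible. Write $f=\widetilde S_sf+S_sf$ and $\theta=\nabla R^0S_sf$. By \eqref{odd}, \eqref{wres}, \eqref{ts2} and \eqref{ThP},
$$
\sum_k\pi_k\|\chi_kwDRf\|^2\le C(s^2+X_s^2+\mathcal S),\qquad \mathcal S:=\sum_k\pi_kw(k)^2Y_k^2\sup_{k+r_0\Omega}|\theta|^2.
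$$
Put $h=w^2\nabla R^0f$. By Lemma \ref{CT}($2^\circ$), $\|\nabla h\|+\eps\|h\|\le C$. For $y\in s\Z^d$ let $h_y=s^{-d}\int_{|x-y|\le Cs}|h|\,dx$. If $k\in y+s\Omega$, then $|\theta|\le Cw(y)^{-2}h_y$ on $k+r_0\Omega$. The Cauchy--Schwarz and H\"older inequalities give, for $2\le p_*\le4$,
$$
\mathcal S\le Ct^{1/2}W^2\Bigl(s^d\sum_yh_y^4\Bigr)^{1/2}\le Ct^{1/2}W^2s^{d/2-2d/p_*}\|h\|_{L_{p_*}}^2.
$$

If $d\le4$, take $p_*=4$. The Gagliardo--Nirenberg inequality gives
$$
\|h\|_{L_4}\le C\|\nabla h\|^{d/4}\|h\|^{1-d/4}\le C\eps^{d/4-1}.
$$
Hence $\mathcal S\le CW^2\eps^{-2}(\eps^dt)^{1/2}\le CW^2s^2$.

If $d>4$, take $p_*=2d/(d-2)$. Then $\|h\|_{L_{p_*}}\le C$ by the Sobolev inequality. Since now $t\le s^d$, we get $\mathcal S\le CW^2t^{1/2}s^{2-d/2}\le CW^2s^2$.

In both cases $Z_j(t)\le C(s^2+X_s^2+W^2s^2)$. It remains to apply Lemma \ref{LLN}.
\end{proof}

\subsection{Large deviations}
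The following lemma is deterministic. The medium $\omega$ does not appear on the right-hand side of its estimate.

\begin{lemma}\label{mix}
Let $\omega$ be a medium, and let $\omega^\alpha$ be finitely many other media, with resolvents $R_\alpha$. Let $\nu_\alpha\ge0$, $\sum_\alpha\nu_\alpha=1$, and
$$
\pi_k=\sum_\alpha\nu_\alpha\one_{\{\omega_k^\alpha\ne\omega_k\}}.
$$
If $\sum_k\pi_k^2\le t$, then
$$
\Bigl\|\one_{Q_n}\Bigl(R-\sum_\alpha\nu_\alpha R_\alpha\Bigr)\one_{Q_j}\Bigr\|\le Ce^{-\gamma|n-j|}Z,\qquad Z:=\max_\alpha\bigl(Z_j(t)+Z_n(t)\bigr)(\omega^\alpha).
$$
\end{lemma}

\begin{proof}
Let $\Sigma_\alpha=\{k:\omega_k^\alpha\ne\omega_k\}$, and let $\|f\|\le1$. The quantity
$$
\mathcal I=\sum_\alpha\nu_\alpha\|wD(R-R_\alpha)f\|^2
$$
is finite by \eqref{wres}. Write $Rf=R_\alpha f+(R-R_\alpha)f$ and average over $\alpha$. For any $\Sigma\subset\Z^d$ this gives
\begin{equation}\label{mix1}
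\sum_{k\in\Sigma}\pi_k\|\chi_kwDRf\|^2\le2Z+C\,\mathcal I\sup_{k\in\Sigma}\pi_k.
\end{equation}

Let $0<\delta<1$ and $\Sigma^*=\{k:\pi_k>\delta\}$. Let $\widehat R_\alpha$ be the resolvent of the medium equal to $\omega$ on $\Sigma^*$ and to $\omega^\alpha$ elsewhere. We apply \eqref{pert} twice, once starting from $\omega^\alpha$ and once from $\omega$:
\begin{align*}
\|wD(\widehat R_\alpha-R_\alpha)f\|^2&\le C\sum_{k\in\Sigma^*}\|\chi_kwDR_\alpha f\|^2\le C\delta^{-1}Z,\\
\|wD(\widehat R_\alpha-R)f\|^2&\le C\sum_{k\in\Sigma_\alpha\setminus\Sigma^*}\|\chi_kwDRf\|^2.
\end{align*}
Average over $\alpha$ and use \eqref{mix1}:
$$
\mathcal I\le C\delta^{-1}Z+C\sum_{k\notin\Sigma^*}\pi_k\|\chi_kwDRf\|^2\le C\delta^{-1}Z+C\delta\,\mathcal I.
$$
For a fixed small $\delta$ we conclude that $\mathcal I\le CZ$. Then \eqref{mix1} with $\Sigma=\Z^d$ yields
\begin{equation}\label{mix2}
\sum_\alpha\nu_\alpha\|\chi_{\Sigma_\alpha}w_jDRf\|^2\le CZ.
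\end{equation}
The same bound holds with $w_n$ and a function $h$ supported in $Q_n$, $\|h\|\le1$. By \eqref{resid} and \eqref{pert},
$$
|((R-R_\alpha)f,h)|\le Ce^{-\gamma|n-j|}\|\chi_{\Sigma_\alpha}w_jDRf\|\,\|\chi_{\Sigma_\alpha}w_nDRh\|.
$$
Average over $\alpha$, and apply the Cauchy--Schwarz inequality and \eqref{mix2}.
\end{proof}

We recall Talagrand's inequality \cite[Theorem 4.1.1]{Tal}. Let $\mathcal G$ be an event in a finite product of probability spaces, with $\PP(\mathcal G)\ge\frac12$. Then every $\omega$ outside a set of probability at most $2e^{-t/4}$ has the following property. There are finitely many $\omega^\alpha\in\mathcal G$ and weights $\nu_\alpha$ for which the numbers $\pi_k$ of Lemma \ref{mix} satisfy $\sum_k\pi_k^2\le t$.

\begin{theorem}\label{block}
For all $t\ge1$ and $j,n\in\Z^d$,
$$
\PP\bigl\{\|B_{nj}\|>Ce^{-\gamma|n-j|}\eps^{-2}\Phi(t)\bigr\}\le2e^{-t/4}.
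$$
\end{theorem}

\begin{proof}
Note that $\eps\kappa\le C\Phi(t)$. By Propositions \ref{mean}, \ref{Zmean} and Markov's inequality, the event
$$
\mathcal G=\bigl\{e^{\gamma|n-j|}\|B_{nj}\|+Z_j(t)+Z_n(t)\le C_1\eps^{-2}\Phi(t)\bigr\}
$$
has probability at least $\frac12$ for a suitable constant $C_1$.

We reduce to finitely many variables. By \eqref{resid} and \eqref{wres}, changing all $\omega_k$ with $|k|>N$ changes $B_{nj}$ in norm by at most
$$
C\eps^{-2}\sup_{|k|>N}(w_jw_n)(k)^{-1}.
$$
Fix $N$ for which this is at most $e^{-\gamma|n-j|}\eps^{-2}\Phi(t)$. By Fubini's theorem we can freeze the variables with $|k|>N$ so that the section of $\mathcal G$ has probability at least $\frac12$.

Apply Talagrand's inequality to this section, and then Lemma \ref{mix}. Outside a set of probability $2e^{-t/4}$, the block $B_{nj}$ of the frozen medium is within $Ce^{-\gamma|n-j|}\eps^{-2}\Phi(t)$ of a convex combination of blocks of media in $\mathcal G$. The definition of $\mathcal G$ and the choice of $N$ now give the result.
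\end{proof}

\section{Lower bounds for the random checkerboard}\label{S4}

In this section $\mu$ is a random checkerboard. Put $\tilde\omega_k=\omega_k-\E\omega_k$, and let $\E_k$ denote integration in $\omega_k$ alone. Consider the symmetric bilinear form
$$
b_k(f,h)=-\E_k\bigl[\tilde\omega_k(Rf,h)\bigr].
$$

\begin{lemma}\label{bk}
For each of the kernels $a$, $a^\eps$, every $\omega$ and every nonrandom $f\in L_2$,
$$
c\|\chi_kDRf\|^2\le b_k(f,f)\le C\|\chi_kDRf\|^2.
$$
\end{lemma}

\begin{proof}
Let $\omega'$ be obtained by replacing $\omega_k$ with an independent copy. Then
$$
b_k(f,f)=\E_k\E_k'\bigl[(\omega_k-\omega_k')_+\,((R'-R)f,f)\bigr].
$$
If $\omega_k>\omega_k'$, then $\mu-\mu'\ge\alpha_-(\omega_k-\omega_k')\chi_k$. For $u=Rf$ the variational principle gives
$$
(R'f,f)\ge2(f,u)-(H'u,u)=(Rf,f)+\langle(\mu-\mu')Du,Du\rangle.
$$
By \eqref{pert}, changing $\omega_k$ changes $\|\chi_kDRf\|$ at most by a constant factor. Since $\omega_k$ is not constant, the lower bound follows. The upper bound follows from \eqref{resid} and \eqref{pert}.
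\end{proof}

\subsection{Atypical regions}
We bias the medium in a cube chosen at random. The estimate of the resulting density is the second moment argument familiar from the theory of hypothesis testing.

\begin{proposition}\label{low1}
For $L\ge1$ and $p\ge2$ we have $\|\EE(\eps,L)\|_p\ge c\min\{1,(\eps^d(p+\ln L))^\beta\}$.
\end{proposition}

\begin{proof}
We use the original kernel. Let $s$ be an integer with $1\le s\le c_0/\eps$, where $c_0$ is small. Let $Q\subset\eps^{-1}L\Omega$ be a cube with center $x_Q$, made of $s^d$ cells $k+\Omega$. Fix $\psi\in C_0^\infty(\operatorname{int}\Omega)$ with $\int\psi=0$ and $\|\psi\|=1$. Put $f=s^{-d/2}\psi((\cdot-x_Q)/s)$.

By \eqref{symbol}, $\|Df\|\le C/s$ and $(Rf,f)\le Cs^2$. So $\eps^2(Rf,f)\le\frac12$ if $c_0$ is small. We have
$$
1=\langle\mu DRf,Df\rangle+\eps^2(Rf,f),
$$
and $Df(x,z)=0$ unless $x$ or $x+z$ lies in $Q$. Hence $\sum_{k\in Q}\|\chi_kDRf\|^2\ge cs^2$ for every $\omega$.

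For $0\le\lambda\le1$ the function $\Pi_Q=\prod_{k\in Q}(1+\lambda\tilde\omega_k/\alpha_+)$ is a probability density. Since $b_k$ does not depend on $\omega_k$, Lemma \ref{bk} gives
$$
\frac d{d\lambda}\E\bigl[\Pi_Q(Rf,f)\bigr]=-\alpha_+^{-1}\E\Bigl[\Pi_Q\sum_{k\in Q}b_k(f,f)\Bigr]\le-cs^2.
$$
The number $(R^0f,f)$ is nonrandom. Integrating in $\lambda$ and using \eqref{scale}, we obtain
\begin{equation}\label{tilt}
c\lambda\eps^2s^2\le\eps^2\E\bigl[(1-\Pi_Q)(Bf,f)\bigr]\le\E\bigl[(1+\Pi_Q)\EE(\eps,L)\bigr].
\end{equation}

There are at least $L$ disjoint cubes $Q$ of this kind. Let $\Pi$ be the arithmetic mean of their densities. These densities are independent. So, if $\lambda^2s^d\le T:=p+\ln L$, then
$$
\E\Pi^2\le1+L^{-1}\exp(\lambda^2s^d)\le1+e^p,\qquad \|\Pi\|_{p/(p-1)}\le\|\Pi\|_1^{1-2/p}\|\Pi\|_2^{2/p}\le C.
$$
Averaging \eqref{tilt} over the cubes and using H\"older's inequality, we get $\|\EE(\eps,L)\|_p\ge c\lambda\eps^2s^2$.

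For $d\le4$ take $s=\lfloor c_0/\eps\rfloor$ and $\lambda=\min\{1,(\eps^dT)^{1/2}\}$. For $d>4$ take $\lambda=1$ and $s=\lfloor\min\{c_0/\eps,T^{1/d}\}\rfloor$.
\end{proof}

\subsection{Typical fluctuations}

\begin{proposition}\label{low2}
If $M_3(a)<\infty$, then $\|\EE(\eps,1)\|_2\ge c\eps\kappa_d$.
\end{proposition}

\begin{proof}
Now $\kappa\le C\kappa_d$, and the left-hand side of \eqref{trunc} is $o(\eps)$. So we may use the truncated kernel.

Fix an odd $\psi\in C_0^\infty(\frac12\operatorname{int}\Omega)$ equal to $x_1$ on $\frac14\Omega$. For $r\le\eps^{-1}$ put
$$
u_{r,y}=r\psi((\cdot-y)/r),\qquad f_{r,y}=S_1H^0u_{r,y},\qquad f=f_{1/\eps,0}.
$$
Then $\|H^0u_{r,y}\|^2\le Cr^{d-2}$. Let $K$ be a large constant. Let $r$ run over the powers of $2$ in $[K\kappa,(K\eps)^{-1}]$, and let $y$ run over $r\Z^d\cap(8\eps)^{-1}\Omega$. For small $\eps$ all these functions are supported in $Q_0$. For fixed $r$ the sets $\Sigma_y=\Z^d\cap(y+\frac r8\Omega)$ are disjoint, and together they contain between $c\eps^{-d}$ and $C\eps^{-d}$ points.

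Let $h$ be $f$ or $f_{r,y}$, and let $\theta=\nabla R^0h$. Then $|\theta|\le C$, and $\theta=\ee_1$ within distance $r/32$ of each cell $k+\Omega$, $k\in\Sigma_y$. By Proposition \ref{corr}, for such $k$,
$$
\E\|\chi_k(\Psi_i\overline{\theta_i}-\Psi_1)\|^2\le C\int_{|z|>r/32}a(z)|z|^2dz\le C/r.
$$
By \eqref{ts1} and \eqref{ThP} with $s=1$, the quantity $\E\|DRh-\Psi_i\overline{\theta_i}\|^2$ is at most $C\kappa^2\eps^{2-d}$ for $h=f$. It is at most $C\kappa^2r^{d-2}$ for $h=f_{r,y}$. Therefore
$$
\sum_y\sum_{k\in\Sigma_y}\E\Bigl(\|\chi_k(DRf-\Psi_1)\|^2+\|\chi_k(DRf_{r,y}-\Psi_1)\|^2\Bigr)\le CK^{-1}\eps^{-d}.
$$
On the other hand, $\E\|\chi_k\Psi_1\|^2\ge\frac12\int a_*(z)z_1^2\,dz>0$ by Jensen's inequality. Apply Lemma \ref{bk} to both terms in
$$
4b_k(f,h)=b_k(f+h,f+h)-b_k(f-h,f-h),\qquad h=f_{r,y}.
$$
For a fixed large $K$ this gives $\sum_y\sum_{k\in\Sigma_y}\E b_k(f,f_{r,y})\ge c\eps^{-d}$.

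We have $\E b_k(f,h)=-\E[\tilde\omega_k(Bf,h)]$, and the $\tilde\omega_k$ are orthogonal in $L_2(\PP)$. By the Bessel and Cauchy--Schwarz inequalities,
$$
\sum_y\E(Bf,f_{r,y})^2\ge c\sum_y\sum_{k\in\Sigma_y}\bigl(\E b_k(f,f_{r,y})\bigr)^2\ge c\eps^{-d}.
$$

We use the following standard fact \cite[Ch.~8]{MC}. If $\phi\in C_0^\infty$ has zero integral, then the functions $\phi_{r,y}=r^{-d/2}\phi((\cdot-y)/r)$, $r\in2^{\Z}$, $y\in r\Z^d$, satisfy $\sum_{r,y}(v,\phi_{r,y})^2\le C_\phi\|v\|^2$. We apply it to $\phi=\psi$ and to the second derivatives of $\psi$. Since
$$
r^{1-d/2}f_{r,y}=S_1\bigl((\A^0\psi)_{r,y}+\eps^2r^2\psi_{r,y}\bigr),
$$
it follows that
$$
\E\|Bf\|^2\ge c\sum_rr^{2-d}\sum_y\E(Bf,f_{r,y})^2\ge c\eps^{-d}\sum_rr^{2-d}\ge c\eps^{-d}\kappa_d^2.
$$
As $\|f\|^2\le C\eps^{2-d}$, the claim follows from \eqref{scale}.
\end{proof}

\section{Homogenization of the random convolution type operator}\label{S5}

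\subsection{Main results}
Recall that $\Phi(t)=\min\{1,\eps\kappa+(\eps^dt)^\beta\}$ and $\beta=\min\{1/2,2/d\}$.

\begin{theorem}\label{upper}
Assume \eqref{a}--\eqref{loc}. Then for $0<\eps\le\eps_0$, $L\ge1$, $t\ge1$ and $p\ge1$,
\begin{gather}
\PP\{\EE(\eps,L)>C\Phi(t+\ln L)\}\le e^{-t},\label{tail}\\
\bigl(\E\,\EE(\eps,L)^p\bigr)^{1/p}\le C\Phi(p+\ln L).\label{mom}
\end{gather}
The constants $C$ and $\eps_0$ depend only on $d$, $a$, $\mu_-$, $\mu_+$, $r_0$.
\end{theorem}

\begin{proof}
By \eqref{trunc} we may use the truncated kernel. The cube $\eps^{-1}L\Omega$ is covered by at most $(3L)^d$ cubes $Q_j$. For these $j$ and all $n\in\Z^d$, apply Theorem \ref{block} with the parameter
$$
t_{nj}=C_2(t+\ln L+|n-j|).
$$
If $C_2=C_2(d)$ is large, the exceptional probabilities sum to at most $e^{-t}$. We have $\Phi(\lambda t)\le\lambda\Phi(t)$ for $\lambda\ge1$. So, outside the exceptional events,
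$$
\|B_{nj}\|\le C(1+|n-j|)e^{-\gamma|n-j|}\eps^{-2}\Phi(t+\ln L).
$$
The Schur test for block matrices and \eqref{scale} give \eqref{tail}.

Taking $t=\lambda p$, we get $\PP\{\EE(\eps,L)>C\lambda\Phi(p+\ln L)\}\le e^{-\lambda p}$ for $\lambda\ge1$. This implies \eqref{mom}, because $\int_0^\infty p\lambda^{p-1}e^{-\lambda p}d\lambda\le1$.
\end{proof}

\begin{theorem}\label{lower}
Let $a$ satisfy \eqref{a} and $M_3(a)<\infty$, and let $\mu$ be a random checkerboard. Then for $0<\eps\le\eps_0$, $L\ge1$ and $p\ge2$,
$$
\bigl(\E\,\EE(\eps,L)^p\bigr)^{1/p}\ge c\,\Phi(p+\ln L).
$$
\end{theorem}

\begin{proof}
We have $\kappa\le C\kappa_d$ and $\|\EE(\eps,L)\|_p\ge\|\EE(\eps,1)\|_2$. It remains to combine Propositions \ref{low1} and \ref{low2}.
\end{proof}

\begin{corollary}\label{cor}
Assume \eqref{a}--\eqref{loc}.

$1^\circ$. If $\eps^d\ln L(\eps)\to0$, then $\EE(\eps,L(\eps))\to0$ in probability. For a checkerboard this condition is also necessary, and for each $\eps\le\eps_0$ we have $\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}\|\ge c$ almost surely.

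$2^\circ$. Let $M_3(a)<\infty$ and $d\ge2$. Let $L(\eps)$ be $\eps^{-1}$ for $d=2$, $\exp(\eps^{-1})$ for $d=3$, and $\exp(\eps^{-d/2})$ for $d\ge4$. Then almost surely
$$
\limsup_{\eps\to0}\frac{\EE(\eps,L(\eps))}{\eps\kappa_d}\le C.
$$

$3^\circ$. Let $M_3(a)<\infty$, and let $\mu$ be a checkerboard. Then for $C\eps\kappa_d\le\lambda\le c$,
$$
\exp\bigl(-C\eps^{-d}\lambda^{\max\{2,d/2\}}\bigr)\le\PP\{\EE(\eps,1)>\lambda\}\le\exp\bigl(-c\eps^{-d}\lambda^{\max\{2,d/2\}}\bigr).
$$
\end{corollary}

\begin{proof}
$1^\circ$. By dominated convergence $\eps\kappa\to0$, so sufficiency follows from \eqref{mom}. Since $\EE\le1$, necessity follows from Proposition \ref{low1} with $p=2$. The norm on the whole space is invariant under the shifts $T_n$, hence almost surely constant. Letting $L\to\infty$ in Proposition \ref{low1} bounds it from below.

$2^\circ$. For $\eps=1/n$ use \eqref{tail} with $t=2\ln n$, and the Borel--Cantelli lemma. Now let $1/n\le\eps\le1/(n-1)$. The cube $\eps^{-1}L(\eps)\Omega$ is contained in $nL(1/n)\Omega$. For any selfadjoint $A\ge0$ we have
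$$
\|\eps^2(A+\eps^2I)^{-1}-n^{-2}(A+n^{-2}I)^{-1}\|\le C/n.
$$
By \eqref{scale}, $\EE(\eps,L(\eps))\le\EE(1/n,L(1/n))+C/n$.

$3^\circ$. Put $t_\lambda=\eps^{-d}\lambda^{1/\beta}$. Since $\eps\kappa_d\ge\eps^{d\beta}$, this number is large in the stated range. The upper bound is \eqref{tail} with $t=ct_\lambda$. For the lower bound choose $p=Ct_\lambda$ so that $\|\EE\|_p\ge2\lambda$, which is possible by Theorem \ref{lower}. The two theorems give $\|\EE\|_{2p}\le C\|\EE\|_p$. The Paley--Zygmund inequality for $\EE^p$ then yields $\PP\{\EE>\lambda\}\ge e^{-Cp}$.
\end{proof}

\subsection{Concluding remarks}
1. If $M_k(a)<\infty$ for some $2<k<3$, then $\eps\kappa\le\eps\kappa_d+C\eps^{k-2}$. The second term agrees with the periodic rate stated in \cite{PSSZ2}. When $M_3(a)=\infty$, our lower bound covers only the term $(\eps^d(p+\ln L))^\beta$.

2. Estimates \eqref{ts1} and \eqref{ThP} give an approximation with corrector in the energy norm. A second order approximation in $L_2$, analogous to that of \cite{PSSZ2}, is not obtained here.

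3. The product structure of the probability space is used in \eqref{ES} and in Talagrand's inequality. General media with a finite range of dependence are not covered.

\section{Appendix: differential operators}\label{S6}

Let $\mu(x,\omega)$ be a measurable stationary field of symmetric matrices with $\mu_-I\le\mu\le\mu_+I$. Assume that it depends only on those $\omega_k$ for which $x\in k+r_0\Omega$. Let $\A_\eps=-\dv\mu(x/\eps,\omega)\nabla$, and let $g^0$ be the usual effective matrix. The checkerboard is now $\mu=\omega_kI$ on $k+\Omega$.

\begin{theorem}
For these operators Theorems \ref{upper}, \ref{lower} and Corollary \ref{cor} hold with $\kappa=\kappa_d$, the conditions on $a$ being omitted.
\end{theorem}

\begin{proof}
Take $\mathfrak H=L_2(\R^d;\R^d)$, $D=\nabla$, $|G|_a=|G|$, $\overline h=h$ and $\chi_k=\one_{k+r_0\Omega}$. Put $\Psi_i=\ee_i+\nabla\varphi_i$ and $J_i=\mu\Psi_i$. Test functions belong to $H^1(\R^d)$, and no truncation is needed. The nonlocal structure was used in the following four places.

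\emph{Section \ref{S1}.} Lemma \ref{incr} is the Newton--Leibniz formula, and the symbol in \eqref{symbol} is $|\xi|^2$. The proof of Lemma \ref{CT} is the same, with the Lax--Milgram lemma applied in $H^1(\R^d)$.

\emph{Existence of the corrector.} The same proof shows that $w^{-1}Hw:H^1(\R^d)\to H^{-1}(\R^d)$ is invertible. So \eqref{cell} has a unique solution with $w_y^{-1}\varphi_i\in H^1(\R^d)$. This class does not depend on $y$. Hence $\varphi_i$ is stationary, \eqref{sens} holds, and $\|w_y^{-1}\DD\varphi_i\|\le C\eps^{-d/2}$ for all $y$ and $\omega$. This nonrandom local bound replaces $|\varphi_i|\le C\eps^{-2}$, which served only to make the relevant quantities finite.

\emph{Moment bounds.} In Lemmas \ref{Meyers} and \ref{CLT} take $\Lambda=(\eps^2-\Delta)^{1/2}$, and replace $z\cdot\overline h$ by $h$. Then $\DD\Lambda^{-1}$ is itself a Mikhlin multiplier. In Proposition \ref{corr} the test function $\eta^2\psi$ gives
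$$
\int_{y+\ell\Omega}|\Psi|^2\le C\ell^d+C\ell^{-2}\int_{y+2\ell\Omega}\psi^2.
$$
This leads to the same inequality for $N$. Hence $Y+[\Psi]_1\le C$ and $[\varphi]_1\le C\kappa_d$. Only the first half of the proof of Lemma \ref{geff} is needed, and Lemma \ref{flux} is unchanged.

\emph{Proposition \ref{twoscale}.} Omit the integral in the definition of $\Theta$. Now $\nabla U=\Psi_i\theta_i+\varphi_i\nabla\theta_i$ and
$$
(HU-S_sf,v)=\bigl((\mu\varphi_i-\sigma_i)\nabla\theta_i+\tau_i\theta_i,\nabla v\bigr)+\eps^2(\varphi_i\theta_i,v).
$$
With Lemma \ref{CT} this gives \eqref{ts1} and \eqref{ts2}.

The rest of Sections \ref{S3}--\ref{S5} uses only these statements and applies without change. In Proposition \ref{low2} the long jump term is absent, and Jensen's inequality reads $\E\|\chi_k\Psi_1\|^2\ge1$.
\end{proof}

\end{document}
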